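\documentclass[12pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,mathrsfs}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\sR}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Pf}{\mathscr{P}}
\newcommand{\Sg}{\mathit{\Sigma}}
\newcommand{\mN}{{\scriptscriptstyle (N)}}
\newcommand{\MN}{\M_{\mN}}
\newcommand{\JN}{J^+_{\mN}}
\newcommand{\GN}{\Gamma^I_{\mN}}
\newcommand{\bp}{\boldsymbol{p}}
\newcommand{\bq}{\boldsymbol{q}}
\newcommand{\bgamma}{\boldsymbol{\gamma}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\bnu}{\boldsymbol{\nu}}
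\newcommand{\bomega}{\boldsymbol{\omega}}
\newcommand{\bsigma}{\boldsymbol{\sigma}}
\newcommand{\vc}{\vcentcolon=}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Causal $N$-particle dynamics by duality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The history of $N$ relativistic particles can be recorded as a family of
probability measures indexed by an observer's time, or as one probability
measure on their worldlines. Miller, Eckstein, Horodecki and Horodecki proved
that, in a globally hyperbolic spacetime, a record of the first kind comes from
one of the second kind exactly when it is causal. Here we give a short proof of
their theorem, which treats every $N$ and every time interval at once. A finite
induction shows that the expected value of a sum of single-time observables
cannot exceed its supremum over worldlines. The Hahn--Banach and Riesz theorems
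then supply the measure. The argument involves no gluing, disintegration or
convergence of measures and no measurable selection. It also recovers the
characterisation of causal evolutions through compact sets.
\end{abstract}

\noindent MSC classes: 53C50, 53C80, 28C05, 60B05

\section{Introduction}

An observer who follows a system of particles assigns to each instant $t$ a
probability distribution $\bmu_t$ of their positions. This description depends
on how spacetime has been cut into instants, whereas the worldlines of the
particles do not. It is therefore important to know when the distributions
$\bmu_t$ are the snapshots of a single distribution $\bsigma$ of worldlines.

Miller, Eckstein, Horodecki and Horodecki \cite[Theorem 22]{MEHH} settled this
question for $N$ particles in a globally hyperbolic spacetime. The measure
$\bsigma$ exists if and only if each $\bmu_s$ can be transported onto each later
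$\bmu_t$ along causal curves. Their proof adapts Miller's treatment of one
particle \cite{Miller17}. Transport plans between dyadic times are lifted to
curves by measurable selection and concatenated by disintegration. A compactness
argument yields a limit, whose remaining marginals are identified by proving
that $t\mapsto\bmu_t$ is narrowly continuous. Noncompact time intervals then
require Kolmogorov's extension theorem and a distinction of cases.

Miller later shortened the one-particle proof \cite{Miller21} by exploiting the
local compactness of the space of curves, while retaining the concatenation of
measures. A lifting theorem for left-continuous causal paths in metric
spacetimes was obtained by Beran et al.\ \cite[Theorem 2.43]{Octet} and applied
in \cite{GRZ}. It too is proved by gluing plans, establishing tightness and
passing to the limit. The closest result in probability theory is that of Kamae
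and Krengel \cite{KK}: in a partially ordered Polish space with compact order
intervals, every stochastically increasing family of laws is realised by an
increasing process. We use none of these theorems.

In this paper we obtain $\bsigma$ without approximating it. The prescribed
marginals already dictate the integral of every function of the form
$\bgamma\mapsto\sum_k f_k(\bgamma(t_k))$. We show that this prescribed value is
at most the supremum of the function (Lemma \ref{lem:main}). It therefore extends
to a positive functional, that is, to a measure. All instants enter
simultaneously, so neither continuity in $t$ nor the type of the time interval
plays any role. Apart from textbook causality theory, we rely only on the
theorems of Ascoli, Hahn--Banach and Riesz.

The ingredients have classical origins. Producing measures with given marginals
from the Hahn--Banach theorem is the method of Strassen \cite{Strassen} and
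Kellerer \cite{Kellerer}; see also Edwards \cite{Edwards}. The induction in
Lemma \ref{lem:main} is Bellman's dynamic programming \cite{Bellman}. The
properness of the evaluation maps, a form of the limit curve theorem, appears in
\cite[Lemma 18]{MEHH} and is proved here directly. Our contribution is the
observation that together they give the whole theorem.

The paper is organised as follows. Section \ref{sec:spacetime} fixes the setting.
Section \ref{sec:evo} contains the theorem (Theorem \ref{thm:main}) and its
complete proof. In Section \ref{sec:compact} the same argument is applied to a
criterion of causality which does not mention transport plans. We close with a
short outlook.

\section{\texorpdfstring{$N$}{N}-particle configuration spacetime}
\label{sec:spacetime}

\subsection{Preliminaries: facts from causality theory}

Let $\M$ be a globally hyperbolic spacetime with a Cauchy temporal function $\T$.
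For $p,q\in\M$ we write $p\preceq q$ if $p=q$ or if a piecewise smooth
future-directed causal curve leads from $p$ to $q$. This relation is transitive.
As usual, $J^+(K)$ and $J^-(K)$ are the causal future and past of $K\subset\M$.
We need three standard facts.
\begin{enumerate}[(G1)]
\item One can identify $\M$ with a product manifold $\sR\times\Sg$ so that $\T$
is the first coordinate and the lines $t\mapsto(t,x)$ are future-directed
timelike \cite{BS}. The slices $\Sg_t\vc\{t\}\times\Sg$ are Cauchy hypersurfaces,
and $\T$ increases strictly along future-directed causal curves.
\item The relation $\preceq$ is a closed subset of $\M^2$
\cite[Chapter 14, Lemma 22]{ONeill}.
\item For every compact $K\subset\M$ and every Cauchy hypersurface $\mathcal{S}$,
the sets $J^\pm(K)\cap J^\mp(\mathcal{S})$ are compact
\cite[Corollary A.5.4]{BGP}.
\end{enumerate}

\subsection{Causality between configurations and between measures}

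Fix $N\geq1$. Following \cite{MEHH}, we call $\MN\vc\sR\times\Sg^N$ the
\emph{$N$-particle configuration spacetime}. Its time coordinate is denoted by
$\pi^0$ and its slices by $\Sg^N_t\vc\{t\}\times\Sg^N$. A point
$\bp=(t,x_1,\ldots,x_N)$ consists of the $N$ events $\bp^j\vc(t,x_j)\in\M$, and
we write $\bp\preceq\bq$ if $\bp^j\preceq\bq^j$ for all $j$. This relation is
reflexive and transitive. By (G2) its graph $\JN\subset\MN^2$ is closed, and by
(G1)
\begin{align}
\label{eq:strict}
\bp\preceq\bq,\quad \bp\neq\bq \qquad\Rightarrow\qquad \pi^0(\bp)<\pi^0(\bq).
\end{align}

The order is extended to measures as in \cite{EM,MEHH,Suhr}. Below, $\Pf(X)$ is
the set of Borel probability measures on $X$ and $C_c(X)$ is the space of real
continuous functions with compact support.

\begin{definition}
For $\bmu,\bnu\in\Pf(\MN)$ we write $\bmu\preceq\bnu$ if they admit a
\emph{causal coupling}, i.e.\ a measure $\bomega\in\Pf(\MN^2)$ with first
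marginal $\bmu$, second marginal $\bnu$ and $\bomega(\JN)=1$.
\end{definition}

\section{Causal evolution of measures}
\label{sec:evo}

From now on $I\subset\sR$ is an arbitrary nonempty interval.

\subsection{The space of \texorpdfstring{$N$}{N}-particle causal curves}

\begin{definition}
The space $\GN$ consists of the continuous maps $\bgamma:I\to\MN$ such that
$\bgamma(t)\in\Sg^N_t$ and $\bgamma(s)\preceq\bgamma(t)$ for all $s\leq t$ in
$I$. It carries the compact-open topology. For $t\in I$, the continuous map
$\ev_t:\GN\to\MN$ is given by $\ev_t(\bgamma)\vc\bgamma(t)$.
\end{definition}

The next proposition contains all the geometry that we need.

\begin{proposition}
\label{prop:curves}
Let $t\in I$.
\begin{enumerate}[(a)]
\item Every point of $\Sg^N_t$ lies on a curve from $\GN$.
\item Let $\bgamma\in\GN$, $s\in I$, $s<t$ and $\bgamma(s)\preceq\bq\in\Sg^N_t$.
Then some $\widetilde{\bgamma}\in\GN$ agrees with $\bgamma$ up to time $s$ and
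satisfies $\widetilde{\bgamma}(t)=\bq$.
\item The map $\ev_t$ is proper: $\ev_t^{-1}(\K)$ is compact for every compact
$\K\subset\MN$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Keep all particles at rest, which is allowed by (G1).

(b) For each $j$ choose a causal curve from $\bgamma(s)^j$ to $\bq^j$. Since $\T$
is continuous and strictly increasing along it, we may parametrise it as
$[s,t]\ni r\mapsto(r,x_j(r))$. Let $\widetilde{\bgamma}$ follow $\bgamma$ up to
time $s$, equal $(r,x_1(r),\ldots,x_N(r))$ for $r\in[s,t]$, and stay at rest
afterwards. By transitivity, $\widetilde{\bgamma}\in\GN$.

(c) The set $\ev_t^{-1}(\K)$ is closed in $C(I,\MN)$, because its defining
conditions survive pointwise limits. By Ascoli's theorem
\cite[Theorem 47.1]{Munkres}, it suffices to show that on each $[a,b]\subset I$
its curves stay in a common compact set and are equicontinuous.

The set $K\vc\{\bp^j\,|\,\bp\in\K,\ 1\leq j\leq N\}$ is compact. For
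$\bgamma\in\ev_t^{-1}(\K)$ and $r\in[a,b]$, each event $\bgamma(r)^j$ lies in
\begin{align*}
\big(J^+(K)\cap J^-(\Sg_b)\big)\cup\big(J^-(K)\cap J^+(\Sg_a)\big),
\end{align*}
which is compact by (G3). If $S$ is its projection to $\Sg$, then
$\bgamma([a,b])$ is contained in the compact set $\cC\vc[a,b]\times S^N$.

Now fix a metric $d$ inducing the topology of $\MN$, and let $\varepsilon>0$. On
the compact set
\begin{align*}
\{(\bp,\bq)\in\cC^2\,|\,\bp\preceq\bq,\ d(\bp,\bq)\geq\varepsilon\}
\end{align*}
the continuous function $\pi^0(\bq)-\pi^0(\bp)$ is positive by \eqref{eq:strict},
so it is bounded below by some $\delta>0$. Hence
$d(\bgamma(r),\bgamma(r'))<\varepsilon$ for all $\bgamma\in\ev_t^{-1}(\K)$ and
all $r,r'\in[a,b]$ with $|r-r'|<\delta$.
\end{proof}

Since $\MN$ is a manifold, (c) implies that the Hausdorff space $\GN$ is locally
compact, that $\ev_t$ is a closed map, and that $f\circ\ev_t\in C_c(\GN)$ whenever
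$f\in C_c(\MN)$.

\subsection{Evolution of \texorpdfstring{$N$}{N}-particle measures}

An \emph{evolution of measures} is a map $I\ni t\mapsto\bmu_t\in\Pf(\MN)$ with
$\supp\bmu_t\subset\Sg^N_t$ for all $t$. No regularity in $t$ is assumed.

\begin{theorem}[{\cite[Theorem 22]{MEHH}}]
\label{thm:main}
For any evolution of measures $I\ni t\mapsto\bmu_t$, the two statements below are
equivalent.
\begin{enumerate}[i)]
\item The evolution is \emph{causal}: $\bmu_s\preceq\bmu_t$ for all $s\leq t$ in
$I$.
\item Some $\bsigma\in\Pf(\GN)$ satisfies $(\ev_t)_\sharp\bsigma=\bmu_t$ for all
$t\in I$.
\end{enumerate}
\end{theorem}

For $I=\sR$ one can forget the parametrisations and regard $\bsigma$ as a measure
on $N$-tuples of inextendible worldlines. This is how the theorem yields general
covariance in \cite{MEHH}.

The proof rests on one inequality. Imagine that a system found at $\bp$ at time
$t_k$ earns the reward $f_k(\bp)$. Then a causal evolution cannot earn more, on
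average, than the best single history.

\begin{lemma}
\label{lem:main}
Let $t\mapsto\bmu_t$ be a causal evolution. For all $t_1<\ldots<t_n$ in $I$ and
all $f_1,\ldots,f_n\in C_c(\MN)$,
\begin{align}
\label{eq:main}
\sum_{k=1}^n\int f_k\,d\bmu_{t_k}\ \leq\
\sup_{\bgamma\in\GN}\ \sum_{k=1}^n f_k(\bgamma(t_k)).
\end{align}
\end{lemma}

\begin{proof}
Put $F_k\vc\sum_{i\leq k}f_i\circ\ev_{t_i}$. For $\bp\in\Sg^N_{t_k}$ consider the
largest reward that can be collected on the way to $\bp$,
\begin{align*}
u_k(\bp)\vc\max\{F_k(\bgamma)\,|\,\bgamma\in\GN,\ \bgamma(t_k)=\bp\}.
\end{align*}
The maximum exists by Proposition \ref{prop:curves} (a) and (c). The function
$u_k$ is bounded, and it is Borel because the sets
$\{u_k\geq c\}=\ev_{t_k}(\{F_k\geq c\})$ are closed.

Let $k\geq2$ and suppose that $\Sg^N_{t_{k-1}}\ni\bp\preceq\bq\in\Sg^N_{t_k}$. By
Proposition \ref{prop:curves} (b), a curve attaining $u_{k-1}(\bp)$ can be
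redirected after time $t_{k-1}$ so that it passes through $\bq$. Therefore
\begin{align}
\label{eq:bellman}
u_{k-1}(\bp)+f_k(\bq)\leq u_k(\bq).
\end{align}
A causal coupling of $\bmu_{t_{k-1}}$ and $\bmu_{t_k}$ is concentrated on such
pairs $(\bp,\bq)$. Integrating against it gives
\begin{align}
\label{eq:step}
\int u_{k-1}\,d\bmu_{t_{k-1}}+\int f_k\,d\bmu_{t_k}\leq\int u_k\,d\bmu_{t_k}.
\end{align}
Add these inequalities for $k=2,\ldots,n$. Since $u_1=f_1$ on $\Sg^N_{t_1}$, we
obtain
\[
\sum_{k=1}^n\int f_k\,d\bmu_{t_k}\leq\int u_n\,d\bmu_{t_n}\leq\sup F_n. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(ii) $\Rightarrow$ (i). For $s\leq t$, the measure $(\ev_s,\ev_t)_\sharp\bsigma$
is a causal coupling of $\bmu_s$ and $\bmu_t$.

(i) $\Rightarrow$ (ii). Let $V\subset C_c(\GN)$ be the linear span of the
functions $f\circ\ev_t$, where $f\in C_c(\MN)$ and $t\in I$. On $V$ set
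\begin{align*}
L\Big(\sum_k f_k\circ\ev_{t_k}\Big)\vc\sum_k\int f_k\,d\bmu_{t_k}.
\end{align*}
After collecting terms with equal times, Lemma \ref{lem:main} applies to any such
sum and to its negative. In particular, a sum that vanishes on $\GN$ is assigned
the value $0$. Thus $L$ is a well-defined linear functional, and
$L(F)\leq\sup F$ for all $F\in V$.

The map $F\mapsto\sup F$ is sublinear. By the Hahn--Banach theorem
\cite[Theorem 3.2]{RudinFA}, $L$ extends to a linear functional on $C_c(\GN)$
which still obeys $L(F)\leq\sup F$. The extension is positive, since $F\geq0$
gives $L(-F)\leq\sup(-F)\leq0$. As $\GN$ is locally compact Hausdorff, the Riesz
representation theorem \cite[Theorem 2.14]{RudinRCA} provides a positive Borel
measure $\bsigma$ with $L(F)=\int F\,d\bsigma$ for all $F\in C_c(\GN)$. Hence,
for every $t\in I$ and $f\in C_c(\MN)$,
\begin{align*}
\int f\,d\big((\ev_t)_\sharp\bsigma\big)=L(f\circ\ev_t)=\int f\,d\bmu_t.
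\end{align*}
On a manifold such integrals determine the measure, so
$(\ev_t)_\sharp\bsigma=\bmu_t$. In particular, $\bsigma$ has total mass $1$.
\end{proof}

\section{Causality via compact sets}
\label{sec:compact}

Causality can also be expressed by requiring that no probability escape from the
causal future of a compact set. The equivalence of this condition with the
existence of a causal coupling is a theorem of Strassen's type; see \cite{Suhr}
and \cite[Theorem 11]{MEHH}. For evolutions of measures it follows from the proof
just given. Write
$\JN(\K)\vc\{\bq\,|\,\bp\preceq\bq\text{ for some }\bp\in\K\}$, which is a closed
set when $\K$ is compact.

\begin{corollary}
Conditions (i) and (ii) of Theorem \ref{thm:main} are also equivalent to
\begin{enumerate}[i)]
\setcounter{enumi}{2}
\item $\bmu_s(\K)\leq\bmu_t(\JN(\K))$ for all $s<t$ in $I$ and all compact
$\K\subset\supp\bmu_s$.
\end{enumerate}
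\end{corollary}

\begin{proof}
(i) $\Rightarrow$ (iii). For a causal coupling $\bomega$ of $\bmu_s$ and $\bmu_t$
we have
\begin{align*}
\bmu_s(\K)=\bomega(\K\times\MN)\leq\bomega(\MN\times\JN(\K))=\bmu_t(\JN(\K)).
\end{align*}

(iii) $\Rightarrow$ (ii). Couplings were used only to pass from
\eqref{eq:bellman} to \eqref{eq:step}, so it suffices to redo this step. Put
$s\vc t_{k-1}$, $t\vc t_k$, $u\vc u_{k-1}$ and $v\vc u_k-f_k$. If
$\K\subset\{u\geq c\}\cap\supp\bmu_s$ is compact, then \eqref{eq:bellman} gives
$\JN(\K)\cap\Sg^N_t\subset\{v\geq c\}$, and so
$\bmu_s(\K)\leq\bmu_t(\{v\geq c\})$. By inner regularity,
$\bmu_s(\{u\geq c\})\leq\bmu_t(\{v\geq c\})$. Integrating over $c\in[-m,m]$,
where $m$ bounds $|u|$ and $|v|$, yields $\int u\,d\bmu_s\leq\int v\,d\bmu_t$.
This is \eqref{eq:step}.
\end{proof}

\section{Outlook}

The proof of Theorem \ref{thm:main} uses the spacetime only through the
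closedness of $\JN$ and the three properties in Proposition \ref{prop:curves}.
Checking these is thus all that an extension to other causal structures would
require, for instance to the Lorentz--Finsler ones proposed in \cite{MEHH}. The
case of spacetimes that are not globally hyperbolic is different, because the
evaluation maps need not be proper, and our argument does not cover it. For
general ordered spaces, the counterexample of Kamae and Krengel \cite{KK} shows
that the compactness hypothesis cannot simply be dropped.

\end{document}
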